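\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\bF}{\mathbf F}
\newcommand{\N}{\mathbb N}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Function Computation with Confidentiality:\\ An Exact Criterion and the Limits of Single-Letter Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terminals with correlated data compute prescribed functions by public discussion, while a private function of the data must stay hidden. Tyagi gave multi-letter conditions for this, up to a boundary case, for three classes of functions. We give a necessary and sufficient condition for arbitrary functions: the conditional entropy of the data given the private function must be at least the rate of a source-coding task that has no secrecy constraint. Any shortfall equals the least possible leakage. We then determine when a single-letter form exists. In each of the three classes it exists for two terminals and does not exist for three or more. With three terminals, secure computability is undecidable for certain fixed alphabets and functions, and no formula with bounded auxiliary alphabets expresses it. For unrestricted functions this happens already with two terminals holding independent data.
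\end{abstract}

\section{Introduction}

The terminals in $\cM=\{1,\dots,m\}$ observe i.i.d.\ correlated data, and terminal $i$ has to compute a function $g_i$ of all the data. They may talk in public for as long as they like, but an eavesdropper should learn almost nothing about the value of a private function $g_0$. When this can be done, the functions are \emph{securely computable}. Tyagi, Narayan and Gupta \cite{TNG} found a single-letter criterion for the case in which each terminal computes either $g_0$ or nothing. Tyagi \cite{Tya} posed the question for arbitrary $g_0,g_1,\dots,g_m$.

The main theorem of \cite{Tya} treats three classes of functions. For the $i$th class it introduces a rate $R_i^*$, and shows that $H(X_\cM|G_0)>R_i^*$ is sufficient and that $H(X_\cM|G_0)\ge R_i^*$ is necessary. Other functions are not covered, and equality is left open. Moreover, $R_i^*$ is a multi-letter quantity whose definition itself contains the secrecy requirement. A secrecy-free rate is proposed in \cite{Tya} as a guiding principle for all functions, and a single-letter formula is obtained for the first class with $m=2$.

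We prove the following.
\begin{itemize}
\item[(i)] For arbitrary functions, the least rate of leakage is $[R^\circ-H(X_\cM|G_0)]^+$, where $R^\circ$ is the optimal rate of a source-coding task with no secrecy constraint. Thus $H(X_\cM|G_0)\ge R^\circ$ is necessary and sufficient. The task corrects the principle of \cite{Tya}, which fails even in the first class. It also follows that equality is sufficient in the theorem of \cite{Tya}.
\item[(ii)] For $m=2$, one single-letter condition covers all three classes.
\item[(iii)] For every $m\ge3$ and each of the three classes, there are fixed alphabets and functions for which secure computability is undecidable and has no single-letter characterization. Outside these classes the same is true for $m=2$.
\end{itemize}

The closest work to (i) and (ii), after \cite{TNG,Tya}, is the two-terminal inner bound of Gohari, Yassaee and Aref \cite{GYA}. It already gives the sufficiency in (ii) under strict inequality. Two-party computation that hides the inputs, or functions of them, from the parties themselves is studied in \cite{DKRP,KP}. For (iii) we view a protocol as a martingale of posteriors, following Aumann and Hart \cite{AH} and Ma and Ishwar \cite{MI}. Basu, Khorasgani, Maji and Nguyen \cite{BKMN} show that the related hulls are semialgebraic and computable when the inputs are binary and the generating set is finite. Our generating sets are infinite and our alphabets are larger. The meaning of a single-letter characterization is discussed in \cite{Kor,Wat}. For undecidability and uncomputability in other network problems, see \cite{Li} and the account in \cite{Gauss}.

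Section \ref{s:form} formulates the problem and Section \ref{s:res} states the results. The proofs occupy Sections \ref{s:pf1}--\ref{s:nec} and two appendices. Section \ref{s:disc} describes what remains open.

{\it Notation.} We follow \cite{Tya}. In particular, $I(U\wedge V)$ is mutual information, $\|U\|$ is the size of the range of a random variable (rv) $U$, $X_\cL=(X_i)_{i\in\cL}$ and $R_\cL=\sum_{i\in\cL}R_i$. Logarithms are binary, $\N=\{0,1,\dots\}$, and $\cL^c=\cM\setminus\cL$. \emph{Recoverable} means recoverable with probability tending to one as the observation length grows.

\section{Problem formulation}\label{s:form}

Terminal $i$ observes $X_i^n$, where $X_\cM^n$ consists of $n$ independent copies of a finite-valued rv $X_\cM$. The functions act letter by letter, and $G_i=g_i(X_\cM)$. Throughout,
\[
H_0=H(X_\cM|G_0).
\]

\begin{definition}
A \emph{protocol} is a finite sequence of messages, each sent by a designated terminal as a function of its data and the earlier messages. Its transcript is denoted by $\bF$. The number of messages may grow with $n$. A sequence of protocols, one for each $n$, is a \emph{computing sequence} if $G_i^n$ is recoverable from $(X_i^n,\bF)$ for every $i\in\cM$.
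\end{definition}

\begin{definition}
The \emph{leakage} $L$ is the infimum of $\limsup_n\frac1nI(G_0^n\wedge\bF)$ over all computing sequences. The functions are \emph{securely computable} if $L=0$.
\end{definition}

A diagonal argument shows that this agrees with the definition in \cite{Tya}. The three classes treated there are as follows, with $\cA=\{1,\dots,m_0\}$, $0<m_0<m$, and $\cJ=\cM\setminus\cA$.
\begin{itemize}
\item[{\bf (1)}] $g_j=g_0$ for $j\in\cA$, and $g_j$ is a function of $g_0$ for $j\in\cJ$.
\item[{\bf (2)}] $g_j=g_0$ for $j\in\cA$, and $g_j$ is arbitrary for $j\in\cJ$.
\item[{\bf (3)}] $G_j=X_{\cM_j}$ with $\cM_j\subseteq\cM\setminus\{j\}$, for every $j$.
\end{itemize}

We recall the rates $R_i^*$. Given a protocol $\bF$ on $n$ letters, write $\bar H(U|V)=\frac1nH(U^n|V^n,\bF)$. Consider nonnegative rates $R_j$, $j\in\cM$, and in classes 1 and 2 also $R_j'$, $j\in\cJ$, subject to these constraints.
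\begin{itemize}
\item[(a)] Classes 1 and 2: $R_\cL\ge\bar H(X_\cL|X_{\cL^c})$ if $\cA\not\subseteq\cL$, and $R_j'\ge\bar H(G_j|X_j)$ for $j\in\cJ$.
\item[(b)] Classes 1 and 3: $R_\cL\ge\bar H(X_\cL|X_{\cL^c},G_0)$ for $\cL\subsetneq\cM$.
\item[(c)] Class 2: $R_\cL+R'_{\cL'}\ge\bar H(X_\cL,G_{\cL'}|X_{\cL^c},G_{\cJ\setminus\cL'},G_0)$ if $\cA\subseteq\cL$, $\cL'\subseteq\cJ$ and $(\cL,\cL')\ne(\cM,\cJ)$.
\item[(d)] Class 3: $R_\cL\ge\bar H(X_\cL|X_{\cM_j\setminus\cL},X_j)$ for every $j$ and $\cL\subseteq\cM_j$.
\end{itemize}
Let $R^{(i)}_\bF$ be $\frac1nH(\bF)$ plus the least sum of rates admissible in class $i$. Then $R_i^*$ is the infimum of those $x$ for which $(x,0)$ lies in the closure of the set of pairs $(R^{(i)}_\bF,\frac1nI(G_0^n\wedge\bF))$. By \cite[Theorem 1]{Tya},
\begin{equation}\label{e:tya}
H_0>R_i^*\ \Longrightarrow\ L=0\ \Longrightarrow\ H_0\ge R_i^*.
\end{equation}

The principle proposed in \cite{Tya} is that (\ref{e:tya}) holds for all functions with $R_i^*$ replaced by the following rate $R^*$. It is the least rate of a computing sequence for which $X_\cM^n$ is recoverable from $(X_j^n,G_0^n,\bF)$ for every $j$. This principle is false.

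\begin{example}\label{ex}
Let $A,K_2,K_3$ be independent bits, with $K_2,K_3$ fair and $H(A)=a\in(\frac12,1)$. Consider the class 1 instance
\[
X_1=(A,K_2,K_3),\quad X_2=K_2,\quad X_3=K_3,\quad G_0=G_1=(A,K_2\oplus K_3),\quad G_2=G_3=A.
\]
Broadcasting $A^n$ shows that $R^*\le a<1=H_0$. Now take any computing sequence and put $\iota=I(G_0^n\wedge\bF)$. For $j=2,3$, Fano's inequality gives
\[
H(K_j^n|A^n,\bF)=H(K_j^n,A^n|\bF)-H(A^n|\bF)\le n-na+\iota+o(n).
\]
Also $H(K_2^n\oplus K_3^n|A^n,\bF)\ge n-\iota$. Hence $n-\iota\le2(n-na+\iota)+o(n)$, so $L\ge(2a-1)/3>0$.\qed
\end{example}

In this example the randomness left over after $G_0$ is not common to the terminals, so it cannot encrypt a broadcast. This suggests the right task.

\begin{definition}\label{d:R}
The rate $R^\circ$ is the infimum of $\limsup_n\frac1n\log\|\bF\|$ over computing sequences for which some function $W$ of $X_\cM^n$ satisfies:
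\begin{itemize}
\item[(C1)] $W$ is recoverable from $(X_j^n,\bF)$ for every $j\in\cM$;
\item[(C2)] $X_\cM^n$ is recoverable from $(W,G_0^n)$.
\end{itemize}
\end{definition}

\section{Characterization of securely computable functions}\label{s:res}

\begin{theorem}\label{t:gen}
For every source and all functions $g_0,g_1,\dots,g_m$,
\[
L=[R^\circ-H(X_\cM|G_0)]^+ .
\]
In particular, the functions are securely computable if and only if $H(X_\cM|G_0)\ge R^\circ$.
\end{theorem}

\begin{corollary}\label{c:gap}
Functions of class $i$, $i=1,2,3$, are securely computable if and only if $H(X_\cM|G_0)\ge R_i^*$.
\end{corollary}

\begin{remark*}
The case of equality is not exceptional. For functions of class 1, constraint (c) with $\cL=\cM$ and $\cL'=\emptyset$ forces $R_2^*\ge H_0$. So every securely computable instance of class 1, viewed in class 2, lies on the boundary. Also $R_1^*\ne R_2^*$ whenever $R_1^*<H_0$, which answers a question in \cite{Tya}.
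\end{remark*}

For two terminals the criterion can be evaluated.

\begin{corollary}\label{c:two}
Let $m=2$, and let $G_0$ be a function of $(X_1,G_1)$. Then, for arbitrary $g_2$,
\[
L=[I(G_0\wedge X_2,G_2)-I(X_1\wedge X_2)]^+ .
\]
\end{corollary}

Up to exchanging the terminals, this covers all three classes for $m=2$, except for the trivial instance of class 3 in which nothing is computed.

\begin{proof}
Terminal 2 conveys $X_2^n$ at rate $H(X_2|X_1)$. Terminal 1 now knows all the data. It conveys $G_2^n$ at rate $H(G_2|X_2)$ and sends a Slepian--Wolf index of $X_1^n$ of rate $H(X_1|X_2,G_2,G_0)$. Conditions (C1) and (C2) hold with $W=(X_2^n,G_2^n,\bF)$. The three rates add up to $H_0+I(G_0\wedge X_2,G_2)-I(X_1\wedge X_2)$, so Theorem \ref{t:gen} gives the upper bound on $L$.

Conversely, no message increases the conditional mutual information between $X_1^n$ and $X_2^n$. By Fano's inequality, every computing sequence satisfies
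\begin{align*}
nI(X_1\wedge X_2)&\ge I(X_1^n\wedge X_2^n|\bF)\ge I(G_0^n\wedge X_2^n,G_2^n|\bF)-o(n)\\
&\ge nI(G_0\wedge X_2,G_2)-I(G_0^n\wedge\bF)-o(n).\qedhere
\end{align*}
\end{proof}

The next theorem shows why no such formula exists in general. For a polynomial $f$, let $\|f\|$ be the largest absolute value of a coefficient.

\begin{theorem}\label{t:hard}
For all $k,d\ge1$ there are finite alphabets for two terminals, a private function $g_0$, and a binary function $g_2$ of $g_0$, with the following property. To each real polynomial $f$ in $k$ variables, of degree at most $d$ and with $\|f\|\le\frac14$, there corresponds a product pmf $P^f_{X_1}P^f_{X_2}$. Both factors are affine in $f$, with rational coefficients. With $g_1$ constant, the functions are securely computable under this pmf if and only if
\begin{equation}\label{e:pos}
f(\nu)\ge0\quad\text{for all }\nu\in\N^k .
\end{equation}
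The same holds if a third terminal is added that observes any function of $G_0$ and computes any function of its own observation.
\end{theorem}

For fixed alphabets and functions, a \emph{single-letter condition} means a condition on the source pmf built from finitely many real variables by arithmetic, logarithms, comparisons, logical connectives and quantifiers. This allows entropies, Markov constraints, and nested optimizations over auxiliary rvs with bounded alphabets. It also allows any fixed number of copies of the source.

\begin{corollary}\label{c:hard}
Take either $m=2$ with unrestricted functions, or any $m\ge3$ and any one of the three classes. There are fixed alphabets and functions for which:
\begin{itemize}
\item[(i)] no algorithm decides, from a rational source pmf, whether the functions are securely computable;
\item[(ii)] no single-letter condition is equivalent to secure computability.
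\end{itemize}
Consequently $L$ and $R^\circ$ have no single-letter formula for $m\ge2$, and none of $R_1^*,R_2^*,R_3^*$ has one for $m\ge3$.
\end{corollary}

\begin{proof}
For $m=2$ use Theorem \ref{t:hard} as it stands. For classes 1 and 2, let the third terminal observe $G_0$ and compute $g_0$, and relabel it as terminal 1. For class 3, let $X_3=G_2$, $\cM_2=\{3\}$ and $\cM_1=\cM_3=\emptyset$. Any further terminals observe and compute constants.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $p(e,x_1,\dots,x_k)$ for which it is undecidable, given $e\in\N$, whether $p(e,\cdot)$ has a zero in $\N^k$. Fix $d\ge\max\{2,2\deg p\}$. A small positive rational multiple of $p(e,\cdot)^2-1$ satisfies (\ref{e:pos}) exactly when there is no such zero. This proves (i).

For real $\theta$, the polynomial
\[
f_\theta=\frac{(x_1-\theta)^2-1/16}{4+4\theta^2}
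\]
satisfies (\ref{e:pos}) exactly when $\operatorname{dist}(\theta,\N)\ge\frac14$. This set of $\theta$ has infinitely many components. By Wilkie's theorem \cite{Wil}, every subset of $\mathbb R$ that is first-order definable in the real field with exponentiation is a finite union of points and intervals. This proves (ii). The last assertion follows from Theorem \ref{t:gen} and Corollary \ref{c:gap}.
\end{proof}

\begin{remark*}
The class 1 instance differs from the single-letter setting of \cite{TNG} only in that one terminal asks for one bit of $G_0$.
\end{remark*}

\section{Proofs of Theorem \ref{t:gen} and Corollary \ref{c:gap}}\label{s:pf1}

We shall repeat a protocol on $k$ blocks of length $n$. For a total length $N$, we take $n=\lfloor N/k\rfloor$ and let $k\to\infty$ so slowly that $k$ times the error probability in one block tends to zero. The fewer than $k$ remaining letters are announced in full. The self-informations of one block are $O(n)$. Hence, by Chebyshev's inequality, Slepian--Wolf binning \cite{CK} with any fixed rate margin succeeds however slowly $k$ grows.

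The following lemma is proved in Appendix A. It is needed because the number of rounds is not bounded.

\begin{lemma}\label{l:comp}
Let $\limsup_n\frac1nH(\bF)<R$. For $k$ blocks of length $n$ there is a protocol whose messages are binary strings of total length $\lfloor knR\rfloor$, and whose transcript determines the $k$ transcripts of $\bF$ with probability $1-o(1)$ as $n,k\to\infty$. The list of its message lengths takes $2^{o(kn)}$ values.
\end{lemma}

In particular, $R^\circ$ is unchanged if $\log\|\bF\|$ is replaced by $H(\bF)$ in Definition \ref{d:R}. We also use the identity
\begin{equation}\label{e:id}
\tfrac1nH(\bF)+\bar H(X_\cM|G_0)=H_0+\tfrac1nI(G_0^n\wedge\bF).
\end{equation}

{\it Sufficiency: $L\le[R^\circ-H_0]^+$.} We encrypt each block with a key taken from the preceding block, a standard device in coding with secure feedback (see, e.g., \cite{AFJK}).

Let $R>R^\circ$ and $\delta>0$. By Lemma \ref{l:comp}, there is a sequence as in Definition \ref{d:R} whose messages have a fixed total length $\ell\le nR$, and whose list of lengths takes $2^{o(n)}$ values. Put
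\[
\ell'=\min\{\ell,\lfloor n[H_0-\delta]^+\rfloor\}.
\]
Outside an event of probability $o(1)$, the pair $(W,G_0^n)$ determines $X_\cM^n$, and $P(X_\cM^n|G_0^n)\le2^{-n(H_0-\delta/2)}$. The leftover hash lemma \cite{Ren} therefore gives an $\ell'$-bit function $K$ of $W$ that is within $o(1)$, in variation, of being uniform and independent of $G_0^n$. So $H(K|G_0^n)\ge\ell'-o(n)$.

Run the protocol on $B$ blocks in succession, with $B\to\infty$ slowly. In block $b\ge2$, add the key $K_{b-1}$ of the preceding block, modulo 2, to the first $\ell'$ bits sent. By (C1), with probability $1-o(1)$ all terminals hold the correct keys, and so they compute their functions.

Let $C_b$ be the $\ell$-bit string sent in block $b$ when all keys are correct. The strings $C_{b+1},\dots,C_B$ are functions of the data in blocks $b,\dots,B$. Applying the chain rule backwards,
\[
H(C_1,\dots,C_B|G_0^{nB})\ge\sum_{b=2}^BH(C_b\,|\,G_0^{nB},\text{ data of blocks }b,\dots,B)=(B-1)H(K|G_0^n).
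\]
Thus these strings leak at most $B\ell-(B-1)\ell'+o(nB)$ bits. The message lengths leak $o(nB)$ more. So does the event that some key is wrong, since its probability is $o(1)$. Hence $L\le[R-H_0+\delta]^+$.\qed

{\it Necessity: $R^\circ\le H_0+L$.} Take a computing sequence and repeat it on $k$ blocks. Then let each terminal $j$ send a random bin index of its data, at rate $\bar H(X_j|X_1,\dots,X_{j-1},G_0)+\delta$. From the whole communication and the values of $g_0$, the data of the terminals can be decoded one after another. So (C1) and (C2) hold with $W$ equal to the whole communication. By (\ref{e:id}), its entropy rate is at most
\[
H_0+\tfrac1nI(G_0^n\wedge\bF)+m\delta+o(1).
\]
This completes the proof of Theorem \ref{t:gen}.\qed

{\it Proof of Corollary \ref{c:gap}.} Necessity is part of (\ref{e:tya}). Suppose that $R_i^*\le H_0$, and let $\delta>0$. Choose $n$, $\bF$ and admissible rates such that $\frac1nI(G_0^n\wedge\bF)\le\delta$, and such that $\frac1nH(\bF)$ plus the sum of the rates is at most $H_0+\delta$. If that sum is less than $\bar H(X_\cM|G_0)$, raise $R_1$ until the two are equal. By (\ref{e:id}), the bound $H_0+\delta$ still holds.

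Keep $n$ fixed and repeat $\bF$ on many blocks. All bins below have rates slightly above those named. Terminal $j$ sends a random bin index of its data at rate $R_j$. In class 3, every terminal then obtains its function, by (d). In classes 1 and 2, the terminals in $\cA$ recover all the data, by (a). Terminal 1 then sends, for each $j\in\cJ$, a bin index at rate $R_j'$. In class 1 it bins the sequence of pairs $(X_j,G_j)$, and in class 2 the sequence of values $G_j$. By (a), terminal $j$ obtains its function.

Consider a decoder that has only the communication and the values of $g_0$. In class 1 it knows $G_j$, so the second index is one more bin index of $X_j$. In class 2 it treats each $G_j$ as an additional source. All its Slepian--Wolf conditions for proper subsets of the sources hold, by (b) in classes 1 and 3, and by (a) and (c) in class 2. The condition on the total rate holds by our choice of $R_1$. So (C1) and (C2) hold with $W$ equal to the communication, and $R^\circ\le H_0+\delta$. Now apply Theorem \ref{t:gen}.\qed

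\section{The construction, and proof of sufficiency in Theorem \ref{t:hard}}\label{s:suf}

When the data are independent, a message changes only the posterior pmf of the speaker's data. We choose $g_0$ so that secrecy confines the pair of posteriors to a set in which there is only one way forward. This forced walk runs through all translates of $f$, and a negative value of $f$ would require a negative probability. Generating the values of a polynomial by products of fixed matrices is familiar from the theory of rational series \cite{SS}.

\subsection{Positions and exits}

Let $\mathcal R$ be the space of real polynomials of degree at most $d$ in $k$ variables. Choose a rational $\rho>0$ so small that the invertible maps $\sigma_jv=\rho\,v(\cdot+e_j)$, $1\le j\le k$, do not increase $\|v\|$.

Take $k$ directed cycles of length six that share one node $o$ and are otherwise disjoint. This graph is bipartite, with sides $S_1\ni o$ and $S_2$, and it has no undirected cycle of length four. Let $b_t$ be the number of successors of a node $t$. For an edge $s\to t$, put $\Lambda_{st}=\sigma_j$ if it is the edge of the $j$th cycle that leaves $o$, and let $\Lambda_{st}$ be the identity otherwise. Put $\Lambda_{ts}=\Lambda_{st}^{-1}$.

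For $i=1,2$, define the affine space
\[
E_i=\Big\{(\alpha_s,x_s)_{s\in S_i}:\ \alpha_s\in\mathbb R,\ x_s\in\mathcal R,\ \sum_{s\in S_i}\alpha_s=1\Big\}.
\]
Write $[s,v]$ for the point with $\alpha_s=1$, $x_s=v$ and all other coordinates zero. Let $Q_i\subset E_i$ be the box on which all $|\alpha_s|\le2$ and all $\|x_s\|\le1$. On $E_1$ define the affine function
\[
w=1-\tfrac12\alpha_o+x_o(0).
\]
Choose full-dimensional simplices $\Delta_i\subset E_i$ with rational vertices such that
\[
Q_1\cap\{w\ge0\}\subseteq\Delta_1\subseteq\{w\ge0\},\qquad Q_2\subseteq\Delta_2 .
\]
To obtain $\Delta_1$, extend $w$ to rational affine coordinates $(w,y_1,y_2,\dots)$ and take $\{w\ge0,\ y_j\ge-C,\ w+\sum y_j\le C'\}$ with $C,C'$ large. We identify a point of $\Delta=\Delta_1\times\Delta_2$ with a pair of pmfs on the two vertex sets. A function on $\Delta$ is \emph{bi-affine}, or \emph{biconvex}, if it is affine, or convex, in each component separately.

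Let $\cV\subset\Delta$ be defined by the following bi-affine equations, for nodes $s,t$ on opposite sides:
\begin{equation}\label{e:V}
\begin{aligned}
&\alpha_sx_t=\alpha_t\Lambda_{st}x_s&&\text{if $s,t$ are adjacent},\\
&\alpha_s\alpha_t=0,\quad\alpha_sx_t=\alpha_tx_s=0&&\text{otherwise}.
\end{aligned}
\end{equation}
Let $\cT_i$ be the subset of $\cV$ on which also
\begin{equation}\label{e:T}
\alpha_t(\alpha_r+1/b_t)=0\quad\text{for every edge $t\to r$ with $r\in S_i$},
\end{equation}
and let $\cT=\cT_1\cup\cT_2$.

For an edge $s\to t$ and $v\in\mathcal R$, the \emph{position} $(s\to t,v)$ is the point with components $[s,\Lambda_{ts}v]$ and $[t,v]$. Its \emph{successors} are the $b_t$ positions $(t\to r,\Lambda_{tr}v)$. Its \emph{exit} is the point with components
\[
2[s,\Lambda_{ts}v]-\frac1{b_t}\sum_{r:\,t\to r}[r,\Lambda_{tr}v]\qquad\text{and}\qquad[t,v].
\]
All these points have the component $[t,v]$, and
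\begin{equation}\label{e:split}
\text{position}=\tfrac12\,\text{exit}+\tfrac12\,(\text{average of the successors}).
\end{equation}
If $s\in S_i$, the exit satisfies (\ref{e:V}) and the equations (\ref{e:T}) for $\cT_i$.

Fix a predecessor $s_0$ of $o$, and let $z_f=(s_0\to o,f)$. Call a position \emph{reachable} if it is obtained from $z_f$ by repeatedly taking successors.

\begin{lemma}\label{l:reach}
All reachable positions lie in $\Delta$, and so do the exits of those with $s\ne o$. The exits of those with $s=o$ all lie in $\Delta$ if and only if (\ref{e:pos}) holds.
\end{lemma}

\begin{proof}
Every polynomial carried by a reachable position has norm at most $\frac14$. So all the points in question lie in $Q_1\times Q_2$, and only $w\ge0$ needs checking. A component $[s,u]\in E_1$ has $w\ge\frac14$. The other components in $E_1$ have the form $2[s,u]-[r,u']$ with $r\ne s$. If $s\ne o$, then $w$ equals $1$ or $\frac32-u'(0)$, which is positive. If $s=o$, then $w=2u(0)$. The polynomials $u$ that occur at $o$ are exactly $\rho^{\nu_1+\dots+\nu_k}f(\cdot+\nu)$, $\nu\in\N^k$.
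\end{proof}

\subsection{The source and the functions}

Let $\cB_i$ be the finite list of scalar bi-affine functions that define $\cT_i$, scaled by rational factors so that $|\phi|\le1$ on $\Delta$. If $A_1,A_2$ are independent random vertices whose pmfs form $z\in\Delta$, then $\mathbb E\,\phi(A_1,A_2)=\phi(z)$. The terminals observe
\[
X_1=(V,\omega),\quad V=(A_1,U_0,U_1),\qquad X_2=(A_2,J,T,\Theta).
\]
The eight basic rvs here are independent. The pmfs of $A_1,A_2$ form $z_f$, and the other six are uniform. The rvs $U_0,U_1,\Theta$ are signs, and $J\in\{0,1\}$. The rv $\omega$ takes values in a finite set $\Omega$ specified next. The rv $T$ ranges over the symbol $0$ and all maps from the alphabet of $V$ to $\Omega$.

Consider the following random test. Choose a pair $(i,\phi)$ with $\phi\in\cB_i$ uniformly. Output this pair together with a sign $\xi$ whose conditional mean is
\begin{equation}\label{e:test}
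U_0U_1\,\phi(A_1,A_2)\quad\text{if }i=1,\qquad(-1)^J\phi(A_1,A_2)\quad\text{if }i=2 .
\end{equation}
All transition probabilities are rational. So, for a suitable $\Omega$, the test is realized by a deterministic map $\psi(V,A_2,J,\omega)$. Define
\[
Z=\begin{cases}(0,\psi(V,A_2,J,\omega)),&T=0,\\ (T,\mathbf 1\{\omega=T(V)\}),&T\ne0,\end{cases}
\qquad G_2=\Theta U_J,\qquad G_0=(Z,G_2).
\]
Terminal 2 knows $\Theta$, so its task is to learn $U_J$. The functions do not depend on $f$, and the two pmfs are affine in $f$. The pmf of $Z$ is as follows. The rv $T$ is uniform. Given $T=0$, the pair $(i,\phi)$ is uniform and $\xi$ is an independent fair sign. Given any other value of $T$, the indicator has mean $1/|\Omega|$.

\subsection{Sufficiency of (\ref{e:pos})}

A \emph{one-shot protocol} is a finite protocol between terminals 1 and 2 on a single letter, in which each may use private randomness. Denote its transcript by $\Pi$. Assuming (\ref{e:pos}), we first construct a good one. The third terminal, if present, stays silent.

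Start at $z_f$. At a position $(s\to t,v)$ with $s\in S_i$, terminal $i$ sends a random message that splits the posterior of $A_i$ according to (\ref{e:split}). This is possible by Lemma \ref{l:reach}. Indeed, if $p=\sum_j\lambda_jp_j$ is a mixture of pmfs, sending $j$ with probability $\lambda_jp_j(A_i)/p(A_i)$ produces the posterior $p_j$. The protocol ends as follows.
\begin{itemize}
\item At an exit in $\cT_1$, terminal 1 announces $U_0$ and $U_1$. The tests with $i=1$ have mean zero because $\phi$ vanishes at the exit. Those with $i=2$ have mean zero because $J$ is still fair.
\item At an exit in $\cT_2$, terminal 2 announces $J$ and terminal 1 announces $U_J$. The tests with $i=2$ have mean zero because $\phi$ vanishes. Those with $i=1$ have mean zero because $U_0U_1$ is still fair.
\item If no exit is reached in $N$ moves, which has probability $2^{-N}$, terminal 1 announces $U_0$ and $U_1$.
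\end{itemize}
Terminal 2 always learns $G_2$. The protocol does not use $\omega$, $T$ or $\Theta$. So in the first two endings $G_0$ retains its prior pmf, and
\[
I(G_0\wedge\Pi)\le2^{-N}H(G_0).
\]

It remains to remove the randomness. The strong functional representation lemma \cite{LE} states that, for finite rvs $A,B$, one can realize $B$ as a function of $A$ and an independent rv $\zeta$, with
\[
H(B|\zeta)\le I(A\wedge B)+\log(I(A\wedge B)+1)+4 .
\]
Repeat $\Pi$ on $n$ letters in parallel. Apply the lemma to each message and the speaker's data, separately for each value of the earlier messages. Let $\zeta$ collect all the independent rvs so introduced. Given $\zeta$, the protocol is deterministic. Since the number of rounds is fixed,
\[
H(\Pi^n|\zeta)\le I(X_1^n,X_2^n\wedge\Pi^n)+O(\log n).
\]
On the other hand,
\[
H(\Pi^n|G_0^n,\zeta)=I(X_1^n,X_2^n\wedge\Pi^n,\zeta|G_0^n)\ge I(X_1^n,X_2^n\wedge\Pi^n|G_0^n).
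\]
Subtracting gives $I(G_0^n\wedge\Pi^n|\zeta)\le nI(G_0\wedge\Pi)+O(\log n)$. Fixing a good value of $\zeta$, we get $L\le2^{-N}H(G_0)$ for every $N$. Hence $L=0$.\qed

\section{Proof of necessity in Theorem \ref{t:hard}}\label{s:nec}

The \emph{defect} of a one-shot protocol is
\[
\|P_{Z\Pi}-P_ZP_\Pi\|_1+\min_{\hat u}\Pr\big(\hat u(X_2,\Pi)\ne U_J\big).
\]
Let $\cK$ be the set of points of $\Delta$ at which $\Psi\le0$ for every continuous biconvex $\Psi$ that satisfies $\Psi\le0$ on $\cT$. Necessity follows from three lemmas.

\begin{lemma}\label{l:one}
If the functions are securely computable, with or without the third terminal, then there are one-shot protocols of arbitrarily small defect.
\end{lemma}

\begin{lemma}\label{l:leaf}
If there are one-shot protocols of arbitrarily small defect, then $z_f\in\cK$.
\end{lemma}

\begin{lemma}\label{l:hull}
If $z_f\in\cK$, then (\ref{e:pos}) holds.
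\end{lemma}

Lemma \ref{l:hull} is proved in Appendix B. The proof of Lemma \ref{l:one} adapts the superadditivity of Markov-chain penalties used by Tyagi and Watanabe \cite{TW}.

{\it Proof of Lemma \ref{l:one}.} In this proof write $X,Y$ for $X_1,X_2$, and let subscripts denote times. Take a computing sequence with $I(G_0^n\wedge\bF)=o(n)$, and write its messages as $F_1,F_2,\dots$. Let $\eta$ be the sum of $H(F_s|F^{s-1})$ over the messages of terminal 3. Each such message is a function of $(G_0^n,F^{s-1})$, so
\[
\eta\le I(G_0^n\wedge\bF)=o(n).
\]
Let $P$ be the law of $(X^n,Y^n,\bF)$. Let $Q$ be the law obtained when terminal 3 ignores its data and draws its messages from $P_{F_s|F^{s-1}}$. Then $D(P\|Q)=\eta$. Under $Q$, the sequences $X^n$ and $Y^n$ are independent given any prefix of the transcript. Therefore, under $P$,
\begin{equation}\label{e:dep}
I(X^n\wedge Y^n|\bF)\le\eta .
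\end{equation}

Let $\mathcal S$ index the messages of terminal 2. For rvs $X',Y',C$, define
\[
\Gamma(X',Y'|C)=\sum_{s\notin\mathcal S}I(F_s\wedge Y'|X',C,F^{s-1})+\sum_{s\in\mathcal S}I(F_s\wedge X'|Y',C,F^{s-1}).
\]
By the chain rule, $\Gamma$ is the least divergence from $P_{X'Y'C\bF}$ to a law of the following kind. The marginal of $(X',Y',C)$ is unchanged. Each message is drawn using only $C$, the earlier messages, and one input, namely $Y'$ if $s\in\mathcal S$ and $X'$ otherwise. We also have
\begin{equation}\label{e:Gam}
\Gamma(X',Y'|C)=I(\bF\wedge Y'|X',C)+\sum_{s\in\mathcal S}\big[H(F_s|Y',C,F^{s-1})-H(F_s|X',C,F^{s-1})\big].
\end{equation}

Fix $0<\delta<\frac12$ and put $l=\lfloor\delta n\rfloor$. Choose an ordered sample of $l$ distinct times uniformly at random, condition on it, and relabel these times as $1,\dots,l$. Under $Q$, the data at the other times act as private randomness. So $Q_{X^lY^l\bF}$ is a law of the kind just described, and data processing gives $\Gamma(X^l,Y^l)\le\eta$.

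Put $C_t=(X^{t-1},Y_{t+1}^l)$, and sum (\ref{e:Gam}) for $(X_t,Y_t,C_t)$ over $t$. Since $(X_t,C_t)=(Y_{t+1},C_{t+1})$, each bracket telescopes to the corresponding bracket for $(X^l,Y^l)$. By independence of the data,
\[
I(\bF\wedge Y_t|X_t,C_t)\le I(\bF\wedge Y_t|X^l,Y_{t+1}^l),
\]
and the right sides add up to $I(\bF\wedge Y^l|X^l)$. Hence
\[
\sum_{t=1}^l\Gamma(X_t,Y_t|C_t)\le\Gamma(X^l,Y^l)\le\eta .
\]

Let $\tau$ be uniform on $\{1,\dots,l\}$, and let $C$ consist of the sample, $\tau$ and $C_\tau$. The pair $(X_\tau,Y_\tau)$ has the source pmf and is independent of $C$. So the law of $(X_\tau,Y_\tau,(C,\bF))$ is within divergence $\eta/l=o(1)$ of the law of the inputs and transcript of a one-shot protocol. In that protocol, terminal 1 begins by drawing and announcing $C$, and it also sends the messages of terminal 3.

We bound the two parts of the defect under $P$. Given $\tau$ and the other $l-1$ sampled times, the time labelled $\tau$ is uniform among $n-l+1$ times. The values of $Z$ at those times are independent. Therefore
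\[
I(Z_\tau\wedge C,\bF)\le\frac{I(G_0^n\wedge\bF)+l\log\|(X,Y)\|}{n-l+1}=O(\delta)+o(1).
\]
Next, (\ref{e:dep}) gives
\[
I(X_\tau\wedge Y^n|Y_\tau,C,\bF)\le\frac1l\sum_{t=1}^lI(X_t\wedge Y^n|X^{t-1},\bF)\le\frac\eta l .
\]
The value of $U_J$ at time $\tau$ is a function of $(X_\tau,Y_\tau)$, and it is recoverable from $(Y^n,C,\bF)$. So its entropy given $(Y_\tau,C,\bF)$ tends to zero. By Pinsker's inequality, the one-shot protocol has defect $O(\sqrt\delta)+o(1)$.\qed

{\it Proof of Lemma \ref{l:leaf}.} Call a product pmf of $(X_1,X_2)$ \emph{perfect} if under it $Z$ has its prior pmf and $U_J$ is almost surely a function of $X_2$. We claim that, under a perfect pmf, the pmfs of $A_1,A_2$ given $T=0$ form a point $z\in\cT$.

Under such a pmf $T$ is uniform, and $\Pr(\omega=\mu(V))=1/|\Omega|$ for every map $\mu$. Comparing two maps that differ at a single value of $V$ shows that $\omega$ is uniform and independent of $V$. So, given $T=0$, the map $\psi$ does perform the random test, and every expression in (\ref{e:test}) has mean zero. If $J$ is constant given $T=0$, it follows that $\phi(z)=0$ for all $\phi\in\cB_2$. Otherwise both values of $J$ occur. Since $X_1$ and $X_2$ are independent, both $U_0$ and $U_1$ must then be constant, and $\phi(z)=0$ for all $\phi\in\cB_1$. This proves the claim.

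In a one-shot protocol, the posterior of $(X_1,X_2)$ given $\Pi$ is a product pmf. The defect is the mean of a continuous nonnegative function of this posterior, and that function vanishes exactly at the perfect pmfs. Let $z_\Pi$ be the pair of pmfs of $A_1,A_2$ given $\Pi$ and $T=0$. It depends continuously on the posterior near the perfect pmfs, where $T=0$ has probability bounded away from zero. By compactness, as the defect tends to zero, $\operatorname{dist}(z_\Pi,\cT)\to0$ in probability conditionally on $T=0$.

Conditionally on $T=0$, the inputs are still independent and the pmfs of $A_1,A_2$ form $z_f$. Each message changes only one of the two posteriors and preserves its mean. So, for continuous biconvex $\Psi$, Jensen's inequality gives
\[
\Psi(z_f)\le\mathbb E[\Psi(z_\Pi)|T=0].
\]
If $\Psi\le0$ on $\cT$, passing to the limit gives $\Psi(z_f)\le0$.\qed

\section{Discussion: What a formula could still achieve}\label{s:disc}

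One might hope to avoid Corollary \ref{c:hard} by a formula that gives the secret-key rate needed for secure computing, and leaves the threshold itself undecided. This does not help, because that rate is $L$. Indeed, append to every observation a common independent i.i.d.\ key $K$ of entropy $\kappa$. This raises $H_0$ by $\kappa$ and does not raise $R^\circ$, so the new leakage is at most $[L-\kappa]^+$. Conversely,
\[
I(G_0^n\wedge\bF|K^n)\le I(G_0^n\wedge\bF)+n\kappa ,
\]
so fixing a good value of $K^n$ shows that the new leakage is at least $L-\kappa$.

We have not decided whether $L$ can always be approximated to any prescribed accuracy by an algorithm. Corollary \ref{c:hard} rules out an exact decision procedure and an exact formula with bounded auxiliary alphabets. It does not rule out approximation, or formulas with unbounded auxiliary alphabets. Also, all our results concern the normalized secrecy criterion of \cite{Tya}. We make no claim that equality in Theorem \ref{t:gen} suffices for strong secrecy.

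\section*{Appendix A: Proof of Lemma \ref{l:comp}}

We first reduce the number of rounds to $O(n)$ by a form of protocol-tree balancing. We then compress many copies round by round, in the spirit of \cite{BR}.

Write the messages in binary, so that $\bF$ is a leaf of a binary tree in which each internal node belongs to one terminal. The path to $\bF$ passes through a node $v$ exactly when each terminal's data is consistent with that terminal's bits on the way to $v$.

Fix $M>2$ and proceed in stages. At each stage, let $v$ be the deepest node that lies on the path with probability at least $1-1/M$, given everything sent so far. Each terminal sends one bit saying whether its data is consistent with $v$. If some terminal says no, the \emph{outcome} of the stage is a miss. Otherwise, if $v$ is a leaf, the protocol stops. If $v$ is internal, its owner sends the next bit of $\bF$, and this bit is the outcome. Denote the new transcript by $\bF'$.

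Given the past, let $p\le1/M$ be the probability of a miss. The outcome has conditional entropy at least $p\log M$. Given the outcome, the messages of the stage have entropy at most $pm$. The outcome is a function of $\bF$ and the past, so the conditional entropies of the outcomes add up to at most $I(\bF\wedge\bF')\le H(\bF)$. Hence
\[
H(\bF')\le(1+m/\log M)H(\bF).
\]
By the choice of $v$, every outcome other than stopping has conditional probability at most $1-1/M$. Every possible data sequence has probability at least $2^{-O(n)}$. So there are $O(n)$ stages, and $\bF'$ determines $\bF$. Padding with constant bits, we may regard $\bF'$ as $O(n)$ one-bit slots with fixed speakers.

Run $k$ copies of $\bF'$ in step. In each slot, the speaker encodes its $k$ bits by a Shannon prefix code for their conditional pmf given the earlier slots. The total length is at most
\[
-\sum_{j=1}^k\log P(\bF'_j)+O(n).
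\]
Each summand is $O(n)$. For $M$ large, Chebyshev's inequality shows that the total is at most $\lfloor knR\rfloor$ with probability $1-o(1)$. Cut the protocol off at that length, or fill it up with a last message of zeros. There are $O(n)$ messages of total length $O(kn)$, so the list of lengths takes $2^{O(n\log k)}$ values.\qed

\section*{Appendix B: Proof of Lemma \ref{l:hull}}

The set $\cK$ is compact, and its sections in either component are convex. Also $\cK\subseteq\cV$, because the bi-affine functions defining $\cV$, and their negatives, vanish on $\cT$.

{\it Step 1: A local maximum principle.} This is a version of the locality of directionally convex hulls; see \cite{Kir}.

\emph{Let $z\in\cK\setminus\cT$. Let $D$ be bi-affine, with $D(z)=0$ and $D\ge0$ on $\cK$ near $z$. Then no affine function $\ell$ has a strict local maximum at $z$ on $\cK\cap\{D=0\}$.}

Suppose that $\ell$ does. Take a small closed ball $N$ about $z$ in $\Delta$, disjoint from $\cT$, and let $\partial N$ be its bounding sphere in $\Delta$. By compactness, for large $\lambda$ and small $\epsilon>0$, the bi-affine function
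\[
\Psi=\ell-\ell(z)-\lambda D+\epsilon
\]
is negative on $\cK\cap\partial N$. So the compact set $\partial N\cap\{\Psi\ge0\}$ misses $\cK$. By the definition of $\cK$, there is a continuous biconvex $\Psi_0\ge0$ that vanishes on $\cT$ and exceeds $\Psi$ on $\partial N$. One may take a large multiple of the maximum of zero and finitely many of the functions defining $\cK$.

Consider the function equal to $\max\{\Psi_0,\Psi\}$ on $N$ and to $\Psi_0$ elsewhere. It agrees with $\Psi_0$ near $\partial N$, so it is continuous and biconvex. It vanishes on $\cT$ and is positive at $z$. This contradicts $z\in\cK$.

{\it Step 2: The structure of $\cV$.} For a node $t$ and $v\in\mathcal R$, let the \emph{flat} $\Phi(t,v)$ consist of the points of $\Delta$ with components
\[
[t,v]\qquad\text{and}\qquad\sum_{r\text{ adjacent to }t}\alpha_r[r,\Lambda_{tr}v],\qquad\sum_r\alpha_r=1 .
\]
Its \emph{corners} are the points at which only one $\alpha_r$ is nonzero. Its \emph{terminal points} are those with $\alpha_r=-1/b_t$ for all successors $r$ of $t$.

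Every point of $\cV$ lies in a flat. Indeed, by (\ref{e:V}), nodes with nonzero $\alpha$ on opposite sides are adjacent. There is no cycle of length four, so one side has a single such node $t$, and $\alpha_t=1$. The equations involving $t$ then determine the other component in terms of $v=x_t$ and the $\alpha_r$. For any other node $t'$ on the side of $t$, the equation pairing $t'$ with a node $r$ that has $\alpha_r\ne0$ gives $x_{t'}=0$.

The points of $\cT$ in $\Phi(t,v)$ are exactly its terminal points. If $t\notin S_i$, this is what (\ref{e:T}) says for $\cT_i$. The equations for the other set $\cT_{3-i}$ would require a negative $\alpha$ in the component $[t,v]$.

{\it Step 3: Isolating a flat.} Let $z\in\Phi(t,v)$, and let $r$ be adjacent to $t$ with $\alpha_r(z)\ne0$. With any inner product on $\mathcal R$, define the bi-affine function
\[
D=\operatorname{sgn}(\alpha_r(z))\,\big\langle x_r-\alpha_r\Lambda_{tr}v,\ \Lambda_{tr}(x_t-\alpha_tv)\big\rangle .
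\]
On $\cV$ we have $\alpha_tx_r=\alpha_r\Lambda_{tr}x_t$. So on $\cV$ near $z$,
\[
D=\frac{|\alpha_r|}{\alpha_t}\,\big|\Lambda_{tr}(x_t-\alpha_tv)\big|^2\ge0,
\]
and $D(z)=0$. A nearby point of $\cV$ has $\alpha_t\alpha_r\ne0$, so it lies in a flat based at $t$ or at $r$. If also $D=0$, that flat is $\Phi(t,v)$ or $\Phi(r,\Lambda_{tr}v)$. If $z$ is not a corner, then a second neighbor of $t$ has nonzero $\alpha$ near $z$, and only $\Phi(t,v)$ is possible.

{\it Step 4: The part of $\cK$ in a flat.} By Steps 1--3, every exposed point of the compact convex set $\cK\cap\Phi(t,v)$ is a corner or a terminal point. A compact convex set is the closed convex hull of its exposed points \cite[Section 18]{Roc}. Hence $\cK\cap\Phi(t,v)$ is the convex hull of the corners and terminal points that it contains.

{\it Step 5: The walk is forced.} Let $z=(s\to t,v)$ be a position in $\cK$. It is a corner of both $\Phi=\Phi(t,v)$ and $\Phi'=\Phi(s,\Lambda_{ts}v)$, and it is not in $\cT$. We claim that $\cK\cap\Phi$ contains a terminal point and all the successors of $z$.

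Since $t$ is a successor of $s$, the coordinate $\alpha_t$ equals 1 at $z$ and is at most 0 at all other corners and terminal points of $\Phi'$. By Step 4, it has its unique maximum on $\cK\cap\Phi'$ at $z$.

Suppose that the claim fails. If $\cK\cap\Phi$ has no terminal point, put $\ell=\alpha_s$. Otherwise it misses the corner of some successor $r$ of $t$. In that case put $\ell=\alpha_s+C\alpha_r$, with $C$ so large that $\ell\le0$ at all terminal points of $\Phi$. This is possible because $\alpha_s$ is bounded and $\alpha_r=-1/b_t$ there.

In either case $\ell(z)=1$, and $\ell\le0$ at all other corners and terminal points in $\cK\cap\Phi$. So $\ell$ has its unique maximum on $\cK\cap\Phi$ at $z$. Moreover, $\ell$ is constant on $\Phi'$ and $\alpha_t$ is constant on $\Phi$. Hence $\ell+\alpha_t$ has its unique maximum on $\cK\cap(\Phi\cup\Phi')$ at $z$. This contradicts Step 1, with $D$ taken from Step 3 for the neighbor $s$ of $t$. The claim follows.

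Now let $z_f\in\cK$. By induction, every reachable position $(s\to t,v)$ lies in $\cK$, and its flat $\Phi(t,v)$ has a terminal point. When $s=o$, the node $t$ has exactly two neighbors, so the only possible terminal point is the exit of the position. That exit therefore lies in $\Delta$, and Lemma \ref{l:reach} gives (\ref{e:pos}).\qed

\end{document}
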